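# Optimal multi-configuration variational approach to the two-site Bose-Hubbard model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how many mean-field states are needed to describe the ground state of $N$ attractive bosons on two sites. A positive superposition of $K$ real mean-field states reaches a norm error $C\exp(-cK^{6/5}N^{-1/5})$ for every particle number, interaction and bias, with universal constants. For $N^{1/6}\ll K\ll N$ we obtain the exact worst-case constant in the exponent, and show that complex parameters cannot improve it. We also derive the scaling function across the bifurcation, including its dependence on an exponentially small bias. At the bifurcation the best fidelity with a fixed $K$, and in particular with two components, vanishes as $N^{-1/6}$.

## 1 Introduction

Bosons in a double well are among the simplest systems in which mean-field theory can be confronted with a correlated ground state [1]. With attractive interactions the classical solution bifurcates, and the ground state becomes cat-like. Cirac *et al.* described this regime by adding the two symmetry-broken condensates [2]. Melé-Messeguer, Juliá-Díaz and Polls optimized the orbitals and weights of such a pair, and found good agreement with exact diagonalization for $N=50$ on both sides of the bifurcation [3]. Other analytical trial states followed [4], and longer superpositions have been applied numerically to the dynamics [5]. These works do not control the error uniformly in the parameters.

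Several related results are known. The critical fluctuations obey an $N^{1/3}$ scaling [6]. The geometric and single-copy entanglement grow as $\frac16\ln N$ [7], which anticipates the power in our Theorem 1. Squeezed light can be assembled from coherent states placed on a line [8], and Cottier and Chabaud bound the number of optical coherent states from below by matrix ranks [9].

The closest mathematical work is that of Ma, Wu and Yang on finite Gaussian mixtures [10]. For the worst mixing distribution with tails $e^{-|x|^\alpha}$, they show that an error $e^{-D}$ costs of order $D^{(2+\alpha)/2\alpha}$ components, with undetermined constants. For $\alpha=3$ this is the power $D^{5/6}$ that appears below.

Here we extend the ansatz of Ref. [3] to $K$ components and prove an error bound valid for all parameters. We then find the exact asymptotic number of components required by the ground state, with a lower bound that covers arbitrary complex orbitals and weights.

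Section 2 derives the properties of the exact ground state that we need. Section 3 treats a fixed number of components. Section 4 contains the global ansatz and its optimality, and Sect. 5 the conclusions.

## 2 Theoretical description

We take the tunneling amplitude $J$ as the energy unit and write the on-site interaction as $U=-u<0$. Up to a constant,

$$
H=-\varepsilon Z-(a_L^\dagger a_R+a_R^\dagger a_L)-\frac u4Z^2,\qquad Z=a_L^\dagger a_L-a_R^\dagger a_R .
$$

By symmetry we may assume $\varepsilon\ge0$. The normalized ground state $\Psi$ is unique and has positive Fock coefficients. We use

$$
\Lambda=NU,\qquad M=N+1,\qquad \lambda=Mu/2 .
$$

Let $x_0$ be the largest nonnegative solution of the mean-field equation $\sinh x-\lambda\tanh x=\varepsilon$. Then $\gamma=\lambda/\cosh x_0$ lies in $(0,1]$, and $\varepsilon=(1-\gamma)\sinh x_0$. The distance to the bifurcation is measured by

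$$
\omega^2=1-\gamma+\gamma\tanh^2x_0\in[0,1).
$$

Without bias, $\omega^2=1-\lambda$ for $\lambda\le1$, and $\omega^2=1-\lambda^{-2}$ for $\lambda>1$.

With $|\pm\rangle=(|L\rangle\pm|R\rangle)/\sqrt2$, the real mean-field states are

$$
|\theta\rangle=(\cos\theta\,|+\rangle+\sin\theta\,|-\rangle)^{\otimes N},\qquad \langle\theta|\theta'\rangle=\cos^N(\theta-\theta').
$$

On $|\theta|<\pi/4$ we also use the coordinate $x$ given by $\tanh x=\sin2\theta$, so that $d\theta=dx/(2\cosh x)$.

The letters $c,C$ denote positive constants, universal unless stated otherwise. Proofs are written for $N=2n$. Odd $N$ is treated in Sect. 4.4.

### 2.1 Exact representation of the ground state

The mapping to a Schrödinger equation used here is classical [11], and so are integral relations of this type for the Whittaker-Hill equation [12]. We include the short derivation.

**Lemma 1.** *Let $\chi>0$ be the normalized ground state on the real line of $-\chi''+V\chi=\mathcal E\chi$, where*

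$$
V=\Omega^2\,\frac{(1-\gamma)(\sinh x-\sinh x_0)^2+\gamma(\cosh x-\cosh x_0)^2}{\cosh^2x_0},\qquad \Omega=\frac M{2\gamma}. \tag{1}
$$

*Then $\Psi=\int_{-\pi/4}^{\pi/4}|\theta\rangle\,d\mu$ with $d\mu=f\,d\theta$ and $f>0$. Writing $h(\theta)=\langle\theta|\Psi\rangle$, we have*

$$
dp:=h\,d\mu=\chi^2dx,\qquad f=c_N\,G\chi,\qquad G=\sqrt{\cosh x}\;e^{-M(W-\min W)/2}. \tag{2}
$$

*Here $W=(\cosh x-\varepsilon x)/\lambda-\ln\cosh x$, and $c_N>0$ is independent of $x$.*

*Proof.* Put $|x)=(e^{x/2}|L\rangle+e^{-x/2}|R\rangle)^{\otimes N}=(2\cosh x)^{N/2}|\theta\rangle$. On these vectors $Z$ acts as $2\partial_x$, and the hopping operator as $N\cosh x-2\sinh x\,\partial_x$. Hence $H|x)=\mathcal L|x)$, with

$$
\mathcal L=-u\,e^{2S}\partial_xe^{-2S}\partial_x-N\cosh x,\qquad S=(\cosh x-\varepsilon x)/u .
$$

The positive function $\phi(x)=(x|\Psi\rangle$ satisfies $\mathcal L\phi=E_0\phi$, where $E_0$ is the ground state energy. Since $\mathcal L$ is symmetric for the weight $e^{-2S}$, the vector $\int e^{-2S}\phi\,|x)\,dx$ is an eigenvector of $H$ with energy $E_0$. It therefore equals $\Psi\int e^{-2S}\phi^2dx$. This gives (2) with $\chi\propto e^{-S}\phi$. Finally,

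$$
u^{-1}e^{-S}\mathcal Le^{S}=-\partial_x^2+u^{-2}\big[(\sinh x-\varepsilon)^2-2\lambda\cosh x\big]. \tag{3}
$$

Subtracting the value of the potential at $x_0$ gives (1). A positive square-integrable eigenfunction is the ground state. ∎

All overlaps in this representation are positive. Thus, for any Borel set $X$,

$$
\Big\|\int_X|\theta\rangle\,d\mu\Big\|^2\le p(X). \tag{4}
$$

### 2.2 Localization

Let $d(x)=\big||x|-x_0\big|$.

**Lemma 2.** *For all parameters and $0<r\le1$,*

$$
p(d\ge r)\le C\exp[-cN(\omega r^2+r^3)].
$$

*Proof.* Put $\psi(r)=\omega r+r^2$ and $\bar d=\min(d,1)$. We have

$$
|\sinh x-\sinh x_0|\ge c\,\bar d\cosh x_0,
$$

$$
|\cosh x-\cosh x_0|=2\sinh\tfrac{|x|+x_0}2\,\sinh\tfrac d2\ge c\,(\bar d\tanh x_0+\bar d^{\,2})\cosh x_0 .
$$

The reverse bounds hold, with other constants, for $x=x_0+y$ and $|y|\le1$, if $\bar d$ is replaced by $|y|$. Therefore

$$
V\ge c\,\Omega^2\psi(\bar d)^2,\qquad V(x_0+y)\le C\Omega^2\psi(|y|)^2 . \tag{5}
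$$

Define $\ell<1$ by $M\ell\,\psi(\ell)=1$. A trial function of width $\ell$ at $x_0$, together with $\Omega\ge M/2$, gives

$$
0<\mathcal E\le C\Omega^2\psi(\ell)^2. \tag{6}
$$

Take $C_1\ell\le r\le1$, with $C_1$ a large constant. On $\{d\ge r/2\}$ we then have $V-\mathcal E\ge cM^2\psi(r)^2$. Hence $(\chi^2)''\ge k^2\chi^2$ there, with $k=c'M\psi(r)$. For $d(x)\ge r$ it follows that

$$
\chi^2(x+r/2)+\chi^2(x-r/2)\ge2\cosh(kr/2)\,\chi^2(x).
$$

Integration gives $p(d\ge r)\le1/\cosh(kr/2)$. For $r<C_1\ell$ the exponent in the claim is bounded, and it suffices to enlarge $C$. ∎

### 2.3 The ground state near the bifurcation

An accuracy $e^{-D}$, with $D\ge1$, selects the length

$$
x_*=(12D/M)^{1/3},\qquad t=x/x_* .
$$

In this subsection $x_*\to0$ and $\omega\le Bx_*$. Constants may depend on $B$ and on the compact range of $t$ under consideration. Since $\omega^2\ge\max(1-\gamma,\tanh^2x_0)$,

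$$
x_0=O(x_*),\qquad 1-\gamma=O(x_*^2),\qquad \lambda-1=O(x_*^2),\qquad \varepsilon=O(x_*^3).
$$

Define $v_N\ge0$ by $\chi=\chi_{\max}e^{-Dv_N(t)}$.

**Lemma 3.** *The functions $v_N$ are uniformly Lipschitz on compact sets, and each vanishes at a point in a fixed compact set. With $\Theta=CD^Ce^{CDx_*}$,*

$$
\Theta^{-1}\le x_*\chi_{\max}^2\le\Theta,\qquad \Theta^{-1}\le\frac{f}{N^{5/12}e^{-Dv_N}}\le\Theta . \tag{7}
$$

*The lower bound on $f$ holds on compact sets, and the upper bound everywhere.*

*Proof.* Equation (6) gives $\mathcal E\le C\ell^{-2}\le C(M^{2/3}+M\omega)$, so $x_*^2\mathcal E=O(D)$. On compact sets $x_*^2V=O(D^2)$.

If $\chi>0$ and $\chi_{tt}\le k^2\chi$ on $[t-\eta,t+\eta]$, then

$$
|\chi_t(t)|\le k\coth(k\eta)\,\chi(t). \tag{8}
$$

This follows by integrating the derivative of the Wronskian of $\chi$ with the hyperbolic sine that vanishes at either endpoint. Taking $k=CD$ and $\eta=1$ proves the Lipschitz bound.

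At a maximum of $\chi$ we have $V\le\mathcal E$, so $d\le C\ell\le Cx_*$ by (5) and (6). Normalization, the Lipschitz bound and Lemma 2 now give $c\le x_*\chi_{\max}^2\le CD$.

On compact sets $\lambda W'=\sinh x-\lambda\tanh x-\varepsilon=O(x_*^3)$, and $W$ has its minimum at $x_0$. Hence $G\ge e^{-CDx_*}$ there. Also $G\le C$ everywhere, because $G^2\le\cosh x\,e^{-(W-\min W)}$.

By (2), $h=2\chi\cosh x/(c_NG)$. We compare this with $h(\theta)=\int\cos^N(\theta-\theta')f(\theta')\,d\theta'$ at the maximum of $\chi$. The integral is at most $Cc_N\chi_{\max}N^{-1/2}$. Restricting it to an interval of length $N^{-1/2}/D$ shows that it is at least $c\,c_N\chi_{\max}N^{-1/2}e^{-CDx_*}/D$. Thus $c_N=N^{1/4}$ up to a factor of the form $\Theta^{\pm1}$, and (7) follows. ∎

Note that $\Theta$ is bounded for $D=1$, and that $\Theta=e^{o(D)}$ for $D\to\infty$.

We next take $D\to\infty$ and $D/N\to0$, along a sequence for which the limits

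$$
\xi=\lim\frac{x_0}{x_*},\qquad \beta=\lim\frac{4(1-\gamma)}{x_*^2},\qquad \tau=\lim\frac1D\ln\frac1{N\varepsilon} \tag{9}
$$

exist, with $\xi,\beta$ finite and $\tau\in[0,\infty]$. Set

$$
w(t)=|t-\xi|\sqrt{\beta+(t+\xi)^2},\qquad \rho(t,t')=3\Big|\int_t^{t'}w\Big|,\qquad \sigma=\rho(-\xi,\xi).
$$

**Lemma 4.** *Uniformly on compact sets, $v_N$ converges to*

$$
v(t)=\min\{\rho(t,\xi),\ (\sigma-\tau)_++\rho(t,-\xi)\}. \tag{10}
$$

The sensitivity to an exponentially small bias is the double-well effect of Ref. [13].

*Proof.* By Lemma 3 it suffices to identify every subsequential limit $v$. Each such limit has minimum zero. Expanding (1) gives $\chi_{tt}=9D^2(w^2+o(1))\chi$ locally uniformly. Equation (8) with small $\eta$ then yields $|v'|\le3w$.

On a compact interval $[t_1,t_2]$ where $w>0$, the function

$$
\chi(t_1)e^{-(1-\eta)D\rho(t,t_1)}+\chi(t_2)e^{-(1-\eta)D\rho(t,t_2)}
$$

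is a supersolution for large $D$, so it dominates $\chi$. Let the endpoints approach zeros of $w$ or infinity, and let $\eta\to0$. Together with $|v'|\le3w$, this gives

$$
v(t)=\min_{z:\,w(z)=0}\,[v(z)+\rho(t,z)].
$$

If $w$ has a single zero, then $v=\rho(\cdot,\xi)$. This agrees with (10), because in that case either $\xi=0$, or $N\varepsilon\asymp D$ and $\tau=0$.

It remains to treat $\beta=0<\xi$. Then $v(0)=\sigma/2$, and $\chi$ is convex on a fixed neighborhood of $t=0$. By (3), the Wronskian of $\chi(x)$ and $\chi(-x)$ gives

$$
\chi(0)\chi'(0)=\frac{2\varepsilon}{u^2}\int_0^\infty\sinh x\,\chi(x)\chi(-x)\,dx\ge0 . \tag{11}
$$

If $v(\xi)>0$, then $v$ increases strictly near $0$. Convexity would force $\chi'(0)<0$, contradicting (11). Hence $v(\xi)=0$.

Put $b=v(-\xi)\in[0,\sigma]$. The minimum of $v(t)+v(-t)$ equals $b$ and is attained at $t=\xi$. Outside a large compact set, (5) and the maximum principle show that $\chi$ decays at least at rate $D$ in $|t|$. The integral in (11) is therefore $x_*^2\chi_{\max}^2e^{-Db+o(D)}$, and

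$$
\frac{\chi_t(0)}{\chi(0)}=N\varepsilon\,e^{D(\sigma-b)+o(D)} .
$$

The left side is $O(D)$ by Lemma 3, so $\tau\ge\sigma-b$. If $b>0$, then $v$ decreases strictly near $0$, and convexity bounds the left side below by a positive constant. In that case $\tau=\sigma-b$. Thus $b=(\sigma-\tau)_+$ in all cases. ∎

## 3 Variational states with a fixed number of components

### 3.1 Superpositions of mean-field states

We consider the states

$$
\Psi_K=\sum_{j=1}^KA_j\,(\alpha_j|L\rangle+\beta_j|R\rangle)^{\otimes N}. \tag{12}
$$

The ansätze of Refs. [2,3] belong to the case $K=2$. We define two errors:

- $\delta_K$ is the infimum of $\|\Psi-\Psi_K\|$ over all complex parameters.
- $\delta_K^+\ge\delta_K$ is the infimum over real orbitals and $A_j\ge0$.

The best fidelity is $1-\delta_K^2$. We write $K(D)$ and $K^+(D)$ for the smallest $K$ at which the respective error is at most $e^{-D}$.

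Gaussian quadrature in the variable $\tan\theta$, for the measure $\cos^N\!\theta\,d\mu$, gives

$$
\delta_K^+=0\quad\text{for }K>N/2. \tag{13}
$$

For lower bounds we divide the particles into two halves. By Lemma 1, the Schmidt coefficients $s_1\ge s_2\ge\dots$ of $\Psi$ are the eigenvalues of $T_n=\int|\theta\rangle_n\langle\theta|_n\,d\mu$, where the subscript is the particle number. Equivalently, they are the nonzero eigenvalues of the kernel

$$
\sqrt{f(\theta)}\,\cos^n(\theta-\theta')\,\sqrt{f(\theta')}. \tag{14}
$$

Since (12) has Schmidt rank at most $K$,

$$
\delta_K^2\ge\sum_{j>K}s_j^2 . \tag{15}
$$

### 3.2 Limitations at the bifurcation

**Theorem 1.** *Let $\omega\le BN^{-1/3}$, as holds for $\Lambda=-2$ and $\varepsilon=0$. For large $N$ and every $K\ge1$,*

$$
c_B\min(1,KN^{-1/6})\le1-(\delta_K^+)^2\le1-\delta_K^2\le C_BKN^{-1/6}.
$$

*Proof.* Use Lemma 3 with $D=1$. It gives $f\le CN^{5/12}$, so Schur's test in (14) yields $s_1\le CN^{-1/12}$. The upper bound follows from (15).

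For $|\theta|\le2N^{-1/3}$ we have $f\ge cN^{5/12}$. Hence $h\ge cN^{-1/12}$ for $|\theta|\le N^{-1/3}$. Add the states $|jN^{-1/2}\rangle$ for $1\le j\le K'=\min(K,\lfloor N^{1/6}\rfloor)$. The sum has squared norm at most $CK'$ and overlap with $\Psi$ at least $cK'N^{-1/12}$. This proves the lower bound. ∎

Two components therefore cannot describe all interaction strengths as $N$ grows. The loss is slow, since $50^{1/6}<2$, and so there is no conflict with the results of Ref. [3].

## 4 Global variational ansatz

### 4.1 Choice of the variational parameters

We identify a vector $F$ of the $m$-particle space $\mathcal H_m$ with the binary form $F(z)=\langle\bar z^{\otimes m}|F\rangle$, where $z\in\mathbb C^2$ is written in the basis $|\pm\rangle$. We abbreviate $F(\theta)=F(\cos\theta,\sin\theta)$. Three standard facts will be used:

- $|F(z)|\le\|F\|\,|z|^m$.
- $\|F\|^2$ is $m+1$ times the average of $|F|^2$ over the unit sphere.
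- The adjoint of multiplication by a real linear form is a positive multiple of the corresponding directional derivative.

For $F\in\mathcal H_N$ we have $\langle\Psi|F\rangle=\int F\,d\mu$. Choosing the parameters in (12) is thus a quadrature problem. The next lemma adapts the classical observation that derivative terms disappear at optimal nodes [14]. Real zeros are counted modulo $\pi$, with multiplicity.

**Lemma 5.** *Suppose that $|\int F\,d\mu|\le\delta\|F\|$ for every $F\in\mathcal H_N$ with double zeros at $K$ given real points. Then $\delta_K^+\le\delta$.*

*Proof.* By (13) we may assume $2K\le N$. For $P=\prod_{i=1}^Kl_i$, with $l_i=\sin(\theta-\theta_i)$, let $R=P^2Q$ be the orthogonal projection of $\Psi$ on $P^2\mathcal H_{N-2K}$. Its norm is continuous in the nodes, even when they coincide. Choose nodes that minimize it. Then $\|R\|\le\delta$, and $R\ne0$ because $\int P^2d\mu>0$. We show that $\Phi=\Psi-R$ is a positive superposition of $K$ real mean-field states.

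*Counting zeros.* Let $Y$ be a product of an even number $m$ of real linear forms. Suppose that $\langle R|YF\rangle=\int F\,d\nu$ for all $F\in\mathcal H_{N-m}$, where $\nu$ is a positive measure with infinite support. Then $m$ directional derivatives turn $R$ into a positive multiple of

$$
\int\cos^{N-m}(\theta-\theta')\,d\nu(\theta')>0 .
$$

By Rolle's theorem, each derivative lowers the number of real zeros by at most one. So $R$ has at most $m$ real zeros.

Taking $Y=P^2$ and $d\nu=P^2d\mu$ shows that $Q$ has no real zero. Since $\|R\|^2=\int R\,d\mu$, we have $Q>0$.

*Moving a node.* We have $\|R\|^2=\max_Q\{2\langle\Psi|P^2Q\rangle-\|P^2Q\|^2\}$ over real $Q$. A variation $\dot P$ therefore changes $\|R\|^2$ at the rate $4\langle\Phi|P\dot PQ\rangle$.

Put $\tilde l_i=\cos(\theta-\theta_i)$. Moving one node gives $\Phi\perp(P^2/l_i)\,\tilde l_iQ$. Also $\Phi\perp P^2\mathcal H_{N-2K}$, and $\tilde l_iQ$ does not vanish at $\theta_i$. Consequently

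$$
\Phi\perp(P^2/l_i)\,\mathcal H_{N-2K+1},\qquad\text{so}\qquad\langle\Phi|(P/l_i)^2F\rangle=c_iF(\theta_i) \tag{16}
$$

for all $F\in\mathcal H_{N-2K+2}$, with some real $c_i$.

If $c_i\le0$, the zero count applies with $Y=(P/l_i)^2$ and $d\nu=Y\,d\mu-c_i\delta_{\theta_i}$. It allows only $2K-2$ zeros of $R$, which is impossible. Hence $c_i>0$.

*Splitting a node.* If $l_i^2$ divides $P$, replace it by $l_i^2-s\tilde l_i^{\,2}$ with $s>0$. The zeros stay real, and $\|R\|^2$ changes at the rate $-4c_iQ(\theta_i)<0$. This contradicts minimality, so the nodes are distinct.

It follows that $\Phi$ is a combination of the states $|\theta_i\rangle$ and their first derivatives. By (16) the derivatives are absent, and the coefficient of $|\theta_i\rangle$ is $c_i/(P/l_i)(\theta_i)^2>0$. ∎

It now suffices to exhibit good trial nodes, and a regular grid will do.

**Lemma 6.** *Let $I\subset(-\pi/4,\pi/4)$ be an interval, $a\ge1$ and $0<\eta\le1$. There is a set of at most*

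$$
(1+\eta)\,\frac{|I|\sqrt{Na}}{\pi}+C_\eta a
$$

*real points such that every $F\in\mathcal H_N$ with double zeros there satisfies*

$$
\Big|\int_IF\,d\mu\Big|\le C_\eta\,e^{-a}\sqrt{p(I)}\,\|F\| .
$$

*Proof.* Put $q=\lceil\eta N\rceil$, $T=N+2q$, $m=\sqrt{aT}$ and $g=\sqrt{a/q}$. Take the points of $(\pi/m)\mathbb Z$ within distance $g+\pi/m$ of $I$. Their number is at most $m|I|/\pi+2mg/\pi+3$, which obeys the stated bound.

Let $\tilde F\in\mathcal H_{N+q}$ have double zeros at these points, and let $\theta\in\bar I$. For complex $\zeta$ with imaginary part $y$,

$$
|\tilde F(\zeta)|\le\|\tilde F\|(\cosh2y)^{(N+q)/2}\le\|\tilde F\|e^{(N+q)y^2}.
$$

Consider the rectangle $|y|\le m/T$ whose vertical sides lie at odd multiples of $\pi/2m$, one on each side of $\theta$, at distances between $g$ and $g+\pi/m$. On it the function

$$
\tilde F(\zeta)\,e^{-q(\zeta-\theta)^2}/\sin^2(m\zeta)
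$$

is holomorphic. On the vertical sides its modulus is at most $4\|\tilde F\|e^{-a+Ty^2-2m|y|}\le4e^{-a}\|\tilde F\|$. On the horizontal sides it is at most $\|\tilde F\|e^a/\sinh^2a\le6e^{-a}\|\tilde F\|$. The maximum principle gives

$$
|\tilde F(\theta)|\le6e^{-a}\|\tilde F\| . \tag{17}
$$

Cut $I$ at the points of $N^{-1/2}\mathbb Z$ into cells $I_k$, and let $\theta_k$ maximize $|F|$ on $\bar I_k$. Apply (17) to $\tilde F_k=F\cdot\cos^q(\theta-\theta_k)$ at $\theta_k$. The integral formula for the norm gives

$$
\sum_k\|\tilde F_k\|^2\le2\|F\|^2\,\Big\|\sum_k|\theta_k\rangle_q\langle\theta_k|_q\Big\|\le C_\eta\|F\|^2 .
$$

The last step is Schur's test for the Gram matrix, whose entries are at most $e^{-q(\theta_k-\theta_{k'})^2/2}$. Thus $\sum_k|F(\theta_k)|^2\le C_\eta e^{-2a}\|F\|^2$.

Overlaps within a cell are at least $1/2$, so $\sum_k\mu(I_k)^2\le2p(I)$. The Cauchy-Schwarz inequality completes the proof. ∎

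### 4.2 Accuracy for all interactions and biases

**Theorem 2.** *There are universal constants $c,C>0$ such that, for all $N$, $K$, $\Lambda<0$ and $\varepsilon$,*

$$
\delta_K^+\le C\exp\Big[-c\max\big\{\sqrt\omega\,K,\ K^{6/5}N^{-1/5}\big\}\Big].
$$

*Proof.* Let $1\le D\le N$ and

$$
r=C_2\min\{(D/N)^{1/3},\,(D/N\omega)^{1/2}\},
$$

with $C_2$ a large constant. If $r\le1$, Lemma 2 gives $p(d\ge r)\le e^{-2D}/4$. By (4), this region contributes at most $e^{-D}\|F\|/2$ to $|\int F\,d\mu|$. What remains is at most two intervals, of total length at most $2r$ in $\theta$. If $r>1$ we keep the whole interval, whose length is also less than $2r$.

Apply Lemma 6 with $\eta=1$ and $a=D+C$, and then Lemma 5. We obtain

$$
K^+(D)\le C(r\sqrt{ND}+D)\le CD\min\{\omega^{-1/2},(N/D)^{1/6}\}. \tag{18}
$$

For $K\le N/2$, take $D=c\max\{\sqrt\omega K,K^{6/5}N^{-1/5}\}$ with $c$ small. If this $D$ is less than $1$, the claim is trivial. Larger $K$ is covered by (13). ∎

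Away from the bifurcation, a number of components proportional to $\ln(1/\delta)$ and independent of $N$ is therefore enough for an error $\delta$.

The normalized optimal state is at trace distance $\delta_K^+$ from $\Psi$. It reproduces the imbalance $\langle Z\rangle/N$, its second moment and both condensate fractions to within $2\delta_K^+$.

### 4.3 Optimal number of components

**Theorem 3.** *Let $D\to\infty$ and $D/N\to0$, and suppose that the limits (9) exist with $\xi,\beta$ finite. With $v$ given by (10),*

$$
\lim\frac{K(D)}{N^{1/6}D^{5/6}}=\lim\frac{K^+(D)}{N^{1/6}D^{5/6}}=\kappa[v]:=\frac{12^{1/3}}{2\pi}\int_{-\infty}^\infty\sqrt{(1-v(t))_+}\,dt .
$$

*Proof.* Fix a small $\eta>0$. Choose $t_{\max}$ so that $v>2$ for $|t|\ge t_{\max}$ and, by Lemma 2, so that $p(|t|>t_{\max})\le e^{-4D}$. Divide $[-t_{\max},t_{\max}]$ into a fixed number of intervals $I_i$ of length $\Delta$. Let $v_i^-$ and $v_i^+$ be the minimum and maximum of $v$ on $I_i$.

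In the variable $\theta$ each interval has length $(1+o(1))x_*\Delta/2$. Note that

$$
x_*\sqrt{ND}\sim12^{1/3}N^{1/6}D^{5/6}\gg D .
$$

*Upper bound.* Lemmas 3 and 4 give $p(I_i)\le e^{-2Dv_i^-+o(D)}$. Where $v_i^-<1+\eta$, apply Lemma 6 with $a_i=D(1+\eta-v_i^-)$. Elsewhere use (4). A form with double zeros at all the resulting nodes satisfies

$$
\Big|\int F\,d\mu\Big|\le e^{-(1+\eta)D+o(D)}\|F\| .
$$

By Lemma 5,

$$
K^+(D)\le(1+\eta)\,\frac{x_*\sqrt{ND}}{2\pi}\sum_i\Delta\sqrt{(1+\eta-v_i^-)_+}+o(N^{1/6}D^{5/6}).
$$

Letting $\Delta,\eta\to0$ gives the upper bound $\kappa[v]$.

*Lower bound.* Keep the intervals with $v_i^+<1-\eta$. Shrink each about its center by the factor $1-\eta$, and call the result $I_i'$. Compressing (14) to their union can only lower its eigenvalues.

The gaps between these intervals are at least $c_{\eta,\Delta}\,x_*$. By (7) and Schur's test, the off-diagonal blocks have total norm at most

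$$
N^{-1/12}\,\Theta\,e^{-c_{\eta,\Delta}Nx_*^2}.
$$

This is $o(N^{-1/12}e^{-D})$, because $Nx_*^2/D\to\infty$.

For a diagonal block put $a_i=D(1-\eta-v_i^+)$, and expand

$$
\cos^n\theta=\sum_k2^{-n}\binom nk e^{i(2k-n)\theta}.
$$

By Stirling's formula, the coefficients with $|2k-n|\le\sqrt{Na_i}$ are at least $N^{-1/2}e^{-a_i-o(D)}$. There are $m_i=\sqrt{Na_i}+O(1)$ of them. The kernel $\cos^n(\theta-\theta')$ thus dominates $N^{-1/2}e^{-a_i-o(D)}\,\Pi$, where $\Pi$ projects on these exponentials in $L^2(-\pi/2,\pi/2)$.

We count the large eigenvalues of the compression $\Pi_i$ of $\Pi$ to $I_i'$ by Landau's trace argument [15]. Let $|I_i'|$ be the length in $\theta$. The kernel of $\Pi$ has modulus $|\sin m_i(\theta-\theta')|/(\pi|\sin(\theta-\theta')|)$, so

$$
\operatorname{tr}\Pi_i=\frac{m_i|I_i'|}\pi,\qquad \operatorname{tr}(\Pi_i-\Pi_i^2)=\int_{I_i'}\int_{(I_i')^c}|\Pi(\theta,\theta')|^2=O\big(\ln(2+m_i|I_i'|)\big).
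$$

On $[0,1]$ the indicator of $[1/2,1]$ is at least $s-2s(1-s)$. Hence $\Pi_i$ has at least $(1-o(1))m_i|I_i'|/\pi$ eigenvalues that are at least $1/2$.

On $I_i'$ we have $f\ge N^{5/12}e^{-Dv_i^+-o(D)}$. The corresponding eigenvalues of the block are therefore at least

$$
N^{-1/12}e^{-(1-\eta)D-o(D)} .
$$

By Weyl's inequality, the off-diagonal blocks do not affect this estimate.

Now sum over the blocks. Given $\kappa'<\kappa''<\kappa[v]$, sufficiently small $\Delta$ and $\eta$ yield at least $\kappa''N^{1/6}D^{5/6}$ Schmidt coefficients of this size. For $K\le\kappa'N^{1/6}D^{5/6}$, Eq. (15) gives

$$
\delta_K^2\ge(\kappa''-\kappa')\,e^{-2(1-\eta)D-o(D)}>e^{-2D}
$$

for large $N$. This proves the lower bound. ∎

On the unbiased cat side, $\beta=0$, $\tau=\infty$ and $|\Lambda|-2\simeq\xi^2(12D/N)^{2/3}$. Then $v=(|t|-\xi)^2(|t|+2\xi)$, and the constant becomes

$$
\kappa(\xi)=\frac{12^{1/3}}\pi\int_0^\infty\sqrt{\big[1-(t-\xi)^2(t+2\xi)\big]_+}\;dt .
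$$

This function is continuous and tends to zero as $\xi\to\infty$. Two values reduce to beta integrals:

$$
\kappa(0)=\frac{(3/2)^{1/3}\,\Gamma(4/3)}{\sqrt\pi\,\Gamma(11/6)}=0.613\ldots,\qquad \kappa(2^{-1/3})=0.77\ldots
$$

The first applies at $\Lambda=-2$, $\varepsilon=0$. The second shows that $\kappa_*=\max_{\xi\ge0}\kappa(\xi)$ is attained at some $\xi>0$.

**Theorem 4.** *For $D\to\infty$ and $D/N\to0$, both $\sup_{\Lambda<0,\varepsilon}K(D)$ and $\sup_{\Lambda<0,\varepsilon}K^+(D)$ equal $(\kappa_*+o(1))N^{1/6}D^{5/6}$. Equivalently, for $N^{1/6}\ll K\ll N$,*

$$
\sup_{\Lambda<0,\ \varepsilon}\delta_K=\exp\Big[-(1+o(1))\,\frac{(K/\kappa_*)^{6/5}}{N^{1/5}}\Big],
$$

*and the same holds for $\delta_K^+$.*

*Proof.* For the lower bound take $\varepsilon=0$ and $\lambda=\cosh(\xi x_*)$, with $\xi$ a maximizer of $\kappa$, and apply Theorem 3.

For the upper bound take any sequence of parameters. Along a subsequence, either $\omega/x_*\to\infty$, or the limits (9) exist with $\xi,\beta$ finite. In the first case (18) gives $K^+(D)=o(N^{1/6}D^{5/6})$. In the second case $w\ge|t^2-\xi^2|$, so (10) gives $v\ge(|t|-\xi)^2(|t|+2\xi)$. Hence $\kappa[v]\le\kappa(\xi)\le\kappa_*$. The second formulation follows by monotonicity in $K$. ∎

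### 4.4 Odd particle numbers

Section 2 and Eq. (13) do not use the parity of $N$. Contracting one particle with $\langle+|$ does not increase norms. It preserves the form (12), and it keeps the weights nonnegative if the nodes are taken in $[-\pi/2,\pi/2]$.

For odd $N$, the upper bounds on the error follow by approximating $\int|\theta\rangle_{N+1}\,d\mu/\cos\theta$, whose contraction is $\Psi$. The lower bound in Theorem 3 follows from the contraction of $\Psi$, which is $\int|\theta\rangle_{N-1}\cos\theta\,d\mu$. Since $2^{-1/2}\le\cos\theta\le1$ on the support of $\mu$, the estimates change only by bounded prefactors.

In Theorem 1 we divide the particles into groups of $n=(N-1)/2$ and $n+1$. The Cauchy-Schwarz inequality gives $s_1\le(\|T_n\|\,\|T_{n+1}\|)^{1/2}\le CN^{-1/12}$, and the proof is otherwise unchanged.

## 5 Conclusions

The two-component ansatz of Ref. [3] extends to a family whose error is controlled for every attractive interaction, bias and particle number. Away from the bifurcation, a number of components independent of $N$ reaches any given accuracy. At the bifurcation, of order $N^{1/6}$ components are necessary and sufficient for a fixed accuracy.

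For an error $e^{-D}$ with $1\ll D\ll N$, the worst-case number is asymptotically $\kappa_*N^{1/6}D^{5/6}$. It is attained slightly inside the cat regime. Complex orbitals or weights bring no gain at this order.

These results concern the maximum-overlap criterion, whose optimal parameters depend on the exact ground state. Energy minimization within the same family has an excess energy of at most $(\delta_K^+)^2$ times the spectral width of $H$. We make no claim about its overlap when the two lowest levels are nearly degenerate. The constants in Theorem 2 have not been optimized.
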